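# Localization of Instantaneous Normal Modes without the Random-Graph Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Anderson localization for the Hessian of a classical soft-sphere system in dimension $d\ge2$, keeping all particle correlations. In every equilibrium state, at any temperature and activity, both tails $|\lambda|\ge\lambda_*$ of the spectrum are pure point and dynamically localized. The localization length is at most $1/\log(|\lambda|/\lambda_*)$ interaction ranges. The proof rests on a lower bound for the change of the characteristic polynomial when a few particles are inserted, and it yields a finite-size criterion for localization. For the $r^{-12}$ model we also prove that dynamical localization fails at $\lambda=0$ whenever the bonds percolate.

**Introduction.** Since Anderson's work [1] it has been understood that disorder can trap waves, typically near the ends of a spectrum. In a liquid the only disorder is in the particle positions. The Hessian of the potential energy is then a Euclidean random matrix (ERM) [2], and its eigenvectors are the instantaneous normal modes (INM). Ciliberti, Grigera, Martín-Mayor, Parisi and Verrocchio [3] estimated the mobility edge of the INM of soft spheres. They treated the matrix elements as independent, which places the problem on a random graph, and studied numerically the stability of real solutions of the resolvent recursion, following Ref. [4]. For the liquid itself, the evidence for localized tails comes from diagonalizing finite samples [5].

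Rigorous results concern other kinds of disorder. Multiscale analysis [6] has been extended to scalar Schrödinger operators with Poisson or randomly displaced scatterers [7], and to non-monotone analytic potentials [8]. Matrix potentials have been treated by fractional moments [9], and Bernoulli potentials on the lattice are now covered in all dimensions [10]. Recent preprints address the lattice Anderson model at weak disorder [11], and mobility edges have been established on regular trees and random regular graphs [12]. All these models are built from independent variables. For scatterers with a Gibbs distribution, the tail of the density of states is known [13].

We know of no proof of localization for the Hessian of an interacting system. Its entries are unbounded, indefinite matrices, and one particle moves many of them at once. The positions may have long-range order, and the cutoff makes the entries non-analytic. In this Letter we prove localization for a class of Hessians that includes the one of Ref. [3]. From Bourgain and Krüger [8] we take the idea of replacing monotonicity by analyticity, using the previous scale to supply one nonresonant point. The new step is the construction of this point: we freeze the analytic form of each bond and send the troublesome particles to distant complex positions.

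**ERMs in equilibrium.** Let $d\ge2$, and measure lengths in units of the interaction range. The pair potential satisfies $v\ge0$, with $v(r)=0$ for $r\ge1$. The interval $(0,1)$ is divided into finitely many subintervals, on each of which $v$ equals a Laurent polynomial $u$, called a *piece*. The degree of a piece is its highest exponent, ignoring the constant term. Let $p$ be the maximum of $2$ and all the degrees. We assume:

(V) Each piece is either *rising* (of degree at least 3) or *falling* (constant, or of degree less than $6-2p$). The leading coefficients of the rising pieces have a common sign.

The potential of Ref. [3], before rescaling, is [14]
$$v(r)=r^{-12}+C_1\quad(r\le\sqrt3),\qquad v(r)=C_2(a-r)^3\quad(\sqrt3\le r\le a),\tag{1}$$
with $a=15\sqrt3/13$ and constants that make $v$ twice continuously differentiable. It satisfies (V) with $p=3$. Truncated or force-shifted inverse integer powers and the Weeks–Chandler–Andersen potential satisfy (V) with $p=2$.

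A *bond* is a pair of particles at distance less than 1. The Hessian $M(\eta)$ of a configuration $\eta$ acts on $\ell^2(\eta;\mathbb C^d)$ through
$$\langle\psi,M(\eta)\psi\rangle=\sum_{\text{bonds }\{x,y\}}(\psi_x-\psi_y)^\dagger K(x-y)(\psi_x-\psi_y),$$
$$K(w)=u''(r)\frac{ww^T}{r^2}+\frac{u'(r)}r\Big(1-\frac{ww^T}{r^2}\Big),\qquad r^2=w^Tw,$$
where $u$ is the piece in force at distance $r$.

Let $\omega\subset\mathbb R^d$ be drawn from any infinite-volume Gibbs state with activity $z$ and inverse temperature $\beta>0$. Thus, given the particles outside a bounded set $B$, those inside have a density proportional to $z^{|\eta|}e^{-\beta\,\mathrm{energy}}$ relative to the unit Poisson process. Denote this conditional law by $\mathbb P_B,\mathbb E_B$. Since $v\ge0$, adding a particle multiplies the density by at most $z$. The Mecke formula for the Poisson process then gives, for $F\ge0$ and $\omega_B=\omega\cap B$,
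$$\mathbb E_B\sum_{S\subset\omega_B,\,|S|=m}F(S,\omega_B\setminus S)\le\frac{z^m}{m!}\,\mathbb E_B\int_{B^m}F(\{x_1,\dots,x_m\},\omega_B)\,dx .\tag{2}$$
This is the only property of the state used in Theorem 1. In particular we assume no decay of correlations.

Write $M=M(\omega)$ and $M_B=M(\omega_B)$, and let $\chi_B$ project on the particles in $B$. For unit cubes $X,Y$ of the integer grid, put
$$\mathcal C_I(X,Y)=\sup_g\|\chi_Xg(M)\chi_Y\|,$$
where $g$ runs over Borel functions with $|g|\le1$ that vanish outside $I$. This quantity bounds, for instance, the $I$-part of $e^{-itM}$ at all times.

**Theorem 1.** *Assume (V). There is $\lambda_*<\infty$, depending only on $d,v,z$, such that the following holds in every Gibbs state, with $I=\{|\lambda|\ge\lambda_*\}$. Almost surely the spectrum of $M$ in $I$ is pure point, and every eigenvector with eigenvalue $\lambda\in I$ obeys*
$$\limsup_{|x|\to\infty}\frac{\log|\psi_x|}{|x|}\le-\frac12-\log\frac{|\lambda|}{\lambda_*}.\tag{3}$$
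*Moreover, there are $C,c>0$ such that, for $D=\operatorname{dist}(X,Y)\ge3$,*
$$\mathbb E\,\mathcal C_I(X,Y)\le C\,D^{-c\log\log D}.\tag{4}$$

**Theorem 2.** *Take the potential (1) and a translation-invariant Gibbs state in which the bonds form an infinite cluster with positive probability. Then $\sum_Y[\mathbb E\,\mathcal C_I(X,Y)]^{1/2}=\infty$ for every neighborhood $I$ of $0$. In particular (4) fails there.*

For the potential (1) the spectrum is almost surely all of $\mathbb R$, so both tails are present. Indeed, an isolated pair has eigenvalues $2v''(r)$ and $2v'(r)/r$, which sweep $\mathbb R\setminus\{0\}$. A ball of radius 3 contains just one central pair, with $r$ in a prescribed interval, with conditional probability bounded away from zero.

The operator $M$ is almost surely essentially self-adjoint on finitely supported vectors. Call a unit cube *light* if the concentric cube of side 3 contains at most $T$ particles and no bond with $\|K\|>T$. By (2), the conditional probability of not being light is uniformly small for large $T$. Among any $n$ unit cubes, at least $n/5^d$ have disjoint enlarged cubes, so by the Peierls argument the cubes that are not light form finite clusters. The bonds with no end in a light cube therefore give a direct sum of finite matrices. The remaining bonds have norm at most $T$ and number at most $3^dT$ per particle, so they give a bounded operator.

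**The resolvent and its determinant.** We measure size and decay together by
$$\|O\|_\mu=\sup_\phi\|e^\phi Oe^{-\phi}\|,$$
where $\phi$ runs over real $\mu$-Lipschitz functions on $\mathbb R^d$. This norm is submultiplicative and increases with $\mu$. It satisfies
$$\|\chi_BO\chi_{B'}\|\le e^{-\mu\operatorname{dist}(B,B')}\|O\|_\mu.$$
If $V$ is a sum of bonds with $\|K\|\le\kappa$, at most $k$ per particle, the Schur test gives $\|V\|_\mu\le2k\kappa e^\mu$.

For finite $\eta$ and real $\lambda$ with $|\lambda|\ge e^\mu$, define
$$\mathcal N_\mu(\eta)=\max\{1,\ |\lambda|\,\|(M(\eta)-\lambda)^{-1}\|_\mu\}.$$
We set $\mathcal N_\mu=\infty$ if $\lambda$ is an eigenvalue.

Suppose $\mathcal N_\mu(\eta)<\infty$, and insert a set $S$ of $m$ particles, each with at most $k$ bonds. Then $M(\eta\cup S)-\lambda=H+V$. Here $H=(M(\eta)\oplus0)-\lambda$ describes the new particles uncoupled, and $V$ is the sum of their bonds, of rank at most $dmk$. The central quantity is
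$$\Delta=\frac{\det(H+V)}{\det H}=\det(1+H^{-1}V).$$

If $Z$ has rank at most $n$, then at most $n$ singular values of $1+Z$ exceed 1. Hence
$$|\det(1+Z)|\le(1+\|Z\|)^n,\qquad\|(1+Z)^{-1}\|\le\frac{(1+\|Z\|)^n}{|\det(1+Z)|}.$$
Apply the second bound to $Z=e^\phi H^{-1}Ve^{-\phi}$, noting that $\det(1+Z)=\Delta$ for every $\phi$. If $\|V\|_\mu\le2k\kappa e^\mu$, we get
$$\mathcal N_\mu(\eta\cup S)\le\mathcal N_\mu(\eta)\,[1+2k\kappa\,\mathcal N_\mu(\eta)]^{dmk}\,|\Delta|^{-1}.\tag{5}$$
The first bound, applied to $Z=-(H+V)^{-1}V$, gives
$$|\Delta|^{-1}\le[1+\|(H+V)^{-1}\|\,\|V\|]^{dmk}.\tag{6}$$
This holds also for non-Hermitian $V$.

**Bounding the determinant.** We need an estimate for algebraic functions. Inequalities of this type are known [15]; we prove the form we use.

**Lemma 1.** *Let $h\le1\le\rho$, and let $f$ be holomorphic near the rectangle $|\operatorname{Re}t|\le\rho+1$, $|\operatorname{Im}t|\le h/2$. Suppose $\sum_{i=0}^nc_i(t)f(t)^i=0$, where the $c_i$ are polynomials of degree at most $D\ge1$, not all zero. Let $0<\delta<h/[8(n+1)D]$. Then for all $t\in[-\rho,\rho]$ outside a set of length $2(n+1)D\delta$,*
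$$\sup_{|\operatorname{Re}t'|\le\rho,\ |\operatorname{Im}t'|\le h/4}|f(t')|\le e^\Theta|f(t)|,\qquad\Theta=n(n+1)\Big[2D\log\frac{6\rho}\delta+\log n\Big].$$

*Proof.* We may assume $f\not\equiv0$ and, after dividing by a power of $f$, that $c_0\not\equiv0$. The nonzero $c_i$ have at most $(n+1)D$ zeros in all. Discard those $t$ within $\delta$ of the real part of a zero.

By the bound on $\delta$, there is a rectangle between the two in the statement whose sides stay at distance at least $\delta$ from all zeros. Let $\gamma$ be its boundary together with its vertical chord through $t$. Then $\gamma$ is connected, and $f\ne0$ on $\gamma$ because $c_0\neq0$ there. On $\gamma$, each $\log|c_i|$ with $c_i\not\equiv0$ varies by at most $\theta=D\log(6\rho/\delta)$.

At each point of $\gamma$, the largest term $c_if^i$ is matched in modulus, within a factor $n$, by another term $c_jf^j$. So on $\gamma$ the function $\log|f|$ lies within $2\theta+\log n$ of one of the fixed numbers
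$$\frac{\log|c_j(t)|-\log|c_i(t)|}{i-j}.$$
There are at most $n(n+1)/2$ of them. Since $\log|f|$ maps $\gamma$ onto an interval, this interval has length at most $\Theta$. The maximum principle completes the proof. ∎

From now on $A=8d+20$, and
$$k_L=\Big\lfloor\frac{\log L}{3A}\Big\rfloor,\qquad\kappa_L=e^{(\log L)^2},\qquad q_L=L^{-(\log\log L)/4A}.$$
Until the end of Proposition 1, constants, $o(\cdot)$ terms and the meaning of "large" depend only on $d,v,z$.

**Lemma 2.** *Let $\ell$ be large, $L=\ell^A$, and let $B$ be a cube of side $3L$. Let $\eta\subset B$ have at most $L^{d+1}$ points, and let $\lambda$ be real with $|\lambda|\ge1$ and $\|(M(\eta)-\lambda)^{-1}\|\le e^\ell$. Let $1\le m\le\ell^{d+1}$. Consider the positions $(x_1,\dots,x_m)\in B^m$ at which each new particle has at most $k_L$ bonds and*
$$|\Delta|<\exp(-\ell^{2d+4}).$$
*They form a set of volume at most $\exp(-2\ell^{d+2})$.*

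*Proof.* Take $B=[0,3L]^d$, and put $k=k_L$ and $b=\ell^{d+2}$. We use the parameters
$$h=e^{-3b},\qquad\delta=e^{-4b},\qquad s=e^{4b},\qquad\rho=e^{5b}.$$

*Freezing the bonds.* A *type* is a list of the bonds of the new particles, at most $k$ for each, with a piece assigned to every bond. There are at most $(CL^{d+1})^{mk}=e^{o(b)}$ types. Fix one. Define $V(x)$ using the listed bonds and pieces, whatever the actual distances, and let $f(x)=\det(1+H^{-1}V(x))$. Then $f=\Delta$ wherever $x$ really has this type. It suffices to show that $|f|<\exp(-\ell^{2d+4})$ on a volume at most $e^{-3b+o(b)}$.

Write $x_j=(t_j,x_j^\perp)$ with $t_j\in\mathbb R$. Discard the $x$ for which some listed bond has transverse length $|w^\perp|<h$. Since $d\ge2$ and $|B|^m=e^{o(b)}$, they have volume at most $e^{-3b+o(b)}$. Fix the remaining transverse coordinates, and regard $f$ as a function of $(t_1,\dots,t_m)$.

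If a bond has longitudinal component $\xi$ with $|\operatorname{Im}\xi|\le3h/4$, then $r^2=\xi^2+|w^\perp|^2$ has positive real part. We continue $r$, $K$ and $f$ analytically using the principal square root.

*A distant point where $f$ is not small.* Let $t_j^*=j(s+iy)$, with $y=h/4m$. As $K$ is even in $w$, we may take every listed bond to have
$$s/2\le\operatorname{Re}\xi\le ms,\qquad y\le\operatorname{Im}\xi\le h/4,\qquad|w^\perp|\le CL.$$
Split $V=V_\uparrow+V_\downarrow$ into rising and falling bonds. By (V),
$$\|V_\downarrow\|\le Cmk\,s^{3-2p}=s^{4-2p}e^{-4b+o(b)}.\tag{7}$$

A rising bond has $\|K\|\le C(ms)^{p-2}$. If the leading term of its piece is $\alpha r^\nu$, with $\nu\ge3$, then
$$\partial_\xi K=\alpha\nu(\nu-2)\,\xi^{\nu-3}\big[\operatorname{diag}(\nu-1,1,\dots,1)+O(L/|\xi|)\big].$$
The matrix $K$ is symmetric, and it is real for real $\xi$. Integrating from $\operatorname{Re}\xi$ to $\xi$ gives $\operatorname{sign}(\alpha)\operatorname{Im}K\ge cy$ as matrices. The sign is the same for all rising bonds.

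Let $\psi$ be a unit vector and $\epsilon=\|(H+V_\uparrow)\psi\|$. Since $H$ is Hermitian, the imaginary part of $\langle\psi,(H+V_\uparrow)\psi\rangle$ yields
$$\sum_{\text{rising }\{x,x'\}}|\psi_x-\psi_{x'}|^2\le C\epsilon/y.$$
Together with $\|H^{-1}\|\le e^\ell$, this gives
$$e^{-\ell}\le\|H\psi\|\le\epsilon+\|V_\uparrow\psi\|\le\epsilon+C(ms)^{p-2}(mk\epsilon/y)^{1/2}.$$
Thus $\epsilon\ge s^{4-2p}e^{-3b-o(b)}$, which is much larger than (7). Consequently $\|(H+V)^{-1}\|\le e^{Cb}$. Also $\|V\|\le e^{Cb}$, so (6) gives
$$\log|f(t^*)|\ge-Cbmk=-o(\ell^{2d+4}).\tag{8}$$

*Bringing the particles back.* Let $t=t_j$ vary in the larger rectangle of Lemma 1. Hold each other coordinate either real or at its starred value. Then $f$ is holomorphic in $t$, and only the $k'\le k$ bonds of particle $j$ vary.

The determinant has degree at most $d$ in the entries of any one bond matrix $K$. To see this, write the bond as $E^TKE$ and the rest of $H+V$ as $H'$. Then
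$$\det(H'+E^TKE)=\det\begin{pmatrix}H'&E^T\\-KE&1\end{pmatrix},$$
and $K$ appears in only $d$ rows.

For a fixed even integer $e$, the entries of $r^eK$ are polynomials of bounded degree in $(t,r)$. Put $W(t)=\prod_{i=1}^{k'}r_i^{ed}$, which is a nonzero polynomial in $t$. Then $Wf=F(t,r_1,\dots,r_{k'})$, with $F$ a polynomial of degree at most $Ck$. Hence $f$ solves
$$\prod_{\text{signs}}\big[W(t)f-F(t,\pm r_1,\dots,\pm r_{k'})\big]=0 .$$
The coefficients of this equation in $f$ are even in each $r_i$, so they are polynomials in $t$. The leading one is a power of $W$.

Lemma 1 therefore applies with $n\le2^k$ and $D=Ck2^k$. Since $8^k\le\ell^{0.7}$, we have $\Theta\le Ck8^kb=o(\ell b)$.

Replace $t_1^*$ by $t_1$, then $t_2^*$ by $t_2$, and so on. Given the earlier coordinates, each replacement lowers $\log|f|$ by at most $\Theta$, unless $t_j$ lies in a set of length $e^{-4b+o(b)}$. By Fubini's theorem the exceptional volume is at most $e^{-4b+o(b)}$. Outside it the total loss is $m\Theta=o(\ell^{2d+4})$. With (8), this proves the lemma. ∎

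**From one scale to the next.** For integer $L$, an *$L$-cube* is a cell $Q$ of the grid $L\mathbb Z^d$. Let $Q^+$ and $Q^*$ be the concentric cubes of sides $3L$ and $5L$. Two $L$-cubes are *separated* if their starred cubes are disjoint. A *region* of $Q$ is any union of $L$-cubes contained in $Q^+$.

Call $Q$ *tame* if, in $\omega_{Q^+}$, every particle has at most $k_L$ bonds and every bond has $\|K\|\le\kappa_L$. For large $L$, tameness implies $|\omega_{Q^+}|\le Ck_LL^d\le L^{d+1}$. Since $\|K(w)\|\le C|w|^{-C}$, inequality (2) gives
$$\mathbb P_{Q^*}(Q\text{ not tame})\le CL^d\Big[\frac{C^{k_L}}{(k_L+1)!}+\kappa_L^{-c}\Big]\le\frac{q_L}8 .\tag{9}$$

Call $Q$ *good* at $(\lambda,\mu)$ if it is tame and $\mathcal N_\mu(\omega_U)\le e^{\sqrt L}$ for all its regions $U$. Otherwise call it *bad*. This depends only on $\omega_{Q^+}$. The bad values of $\lambda$ form a relatively open set, so the events below are measurable.

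**Lemma 3.** *Let $\ell$ be large, $|\lambda|\ge e^\mu$ and $\mu'=\mu-4/\sqrt\ell\ge0$. If $W$ is a union of at most $e^{\sqrt\ell}$ $\ell$-cubes, all good at $(\lambda,\mu)$, then $\mathcal N_{\mu'}(\omega_W)\le e^\ell$.*

*Proof.* Let $G_Q=(M_{W\cap Q^+}-\lambda)^{-1}$, extended by zero, and let $G=\sum_{Q\subset W}G_Q\chi_Q$. Then
$$(M_W-\lambda)G=1+\sum_Q\Gamma_QG_Q\chi_Q,$$
where $\Gamma_Q$ is the sum of the bonds of $\omega_W$ with exactly one end in $Q^+$. These ends are at distance at least $\ell-1$ from $Q$.

For a $\mu'$-Lipschitz $\phi$, the weight $\phi+(\mu-\mu')\operatorname{dist}(\cdot,Q)$ is $\mu$-Lipschitz. Every particle of $W$ lies in a tame cube. Hence the last sum has $\mu'$-norm at most
$$e^{\sqrt\ell}\cdot2k_\ell\kappa_\ell e^\mu\cdot\frac{e^{\sqrt\ell}}{|\lambda|}\cdot e^{-4(\ell-1)/\sqrt\ell}\le\frac12 .$$
A Neumann series gives $\mathcal N_{\mu'}(\omega_W)\le2e^{2\sqrt\ell}\le e^\ell$. ∎

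Let $L_{j+1}=L_j^A$ and $\mu_{j+1}=\mu_j-4/\sqrt{L_j}$. At scale $L_j$, goodness refers to $\mu_j$. As in Ref. [6] we consider two cubes at a time. For a set $I$ of eigenvalues, let $(H_j)$ be the statement that, for all separated $L_j$-cubes $Q,Q'$, almost surely
$$\mathbb P_{Q^*\cup Q'^*}(\text{for some }\lambda\in I,\ \text{both }Q\text{ and }Q'\text{ are bad})\le q_{L_j}.$$

**Proposition 1 (finite-size criterion).** *There is an integer $L_*\ge100$, depending only on $d,v,z$, with the following property. Let $L_0\ge L_*$ and $\mu_0\ge10/\sqrt{L_0}$, and let $I\subset\{|\lambda|\ge e^{\mu_0}\}$ be closed. If $(H_0)$ holds, then $(H_j)$ holds for every $j$.*

*Proof.* Note that $\mu_\infty=\lim\mu_j\ge\mu_0-5/\sqrt{L_0}>0$. Assume $(H_j)$. Write $\ell=L_j$, $L=L_{j+1}$, $k=k_L$ and $\epsilon=\exp(-\ell^{2d+5})$.

For an $L$-cube $Q$, let $\mathcal A_Q$ be the event that $Q$ is tame and that, for no $\lambda\in I$, does $Q^+$ contain $4A$ pairwise separated bad $\ell$-cubes. Group any $4A$ separated cubes into $2A$ pairs, and apply $(H_j)$ to the pairs by successive conditioning. Since $q_\ell^{2A}=q_L^{2-o(1)}$, (9) gives
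$$\mathbb P_{Q^*}(\mathcal A_Q^c)\le\frac{q_L}8+(3L)^{4Ad}q_\ell^{2A}\le\frac{q_L}4 .\tag{10}$$

Suppose $\mathcal A_Q$ holds, and let $\lambda\in I$. By taking a maximal separated family, we see that $Q^+$ contains at most $4A\cdot9^d$ bad $\ell$-cubes. For a region $U$ of $Q$, let $S$ be its particles in these cubes, and put $\eta=\omega_U\setminus S$. Tameness gives $|S|\le Ck\ell^d\le\ell^{d+1}$, and Lemma 3 gives $\mathcal N_{\mu_{j+1}}(\eta)\le e^\ell$. By (5),
$$\log\mathcal N_{\mu_{j+1}}(\omega_U)\le\ell^{d+3}-\log|\Delta|.\tag{11}$$
We draw two consequences.

(a) *On $\mathcal A_Q$, if $\operatorname{dist}(\lambda,\operatorname{spec}M_U)\ge\epsilon$ for every region $U$, then $Q$ is good at $\lambda$.* Indeed, (6) gives $-\log|\Delta|\le\ell^{3d+7}$. The right side of (11) is then less than $\ell^{4d+10}=\sqrt L$.

(b) *For each fixed $\lambda\in I$,*
$$\mathbb P_{Q^*}\big(\mathcal A_Q\text{, and }\operatorname{dist}(\lambda,\operatorname{spec}M_U)<3\epsilon\text{ for some region }U\big)\le\exp(-\ell^{d+2}).$$
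On this event $\mathcal N_{\mu_{j+1}}(\omega_U)>1/(3\epsilon)$, so (11) forces $|\Delta|<\exp(-\ell^{2d+4})$. In particular $S$ is nonempty. Thus $\eta=\omega_U\setminus S$ satisfies the hypotheses of Lemma 2, and $S$ lies in its exceptional set. We bound the probability that any such subset $S$ exists by its expected number. By (2), summed over $m$ and $U$, this is at most $2^{3^d}e^z\exp(-2\ell^{d+2})$, which proves (b).

Now let $Q,Q'$ be separated $L$-cubes. Suppose that $\mathcal A_Q$ and $\mathcal A_{Q'}$ hold and that both cubes are bad at some $\lambda\in I$. By (a), $\lambda$ is within $\epsilon$ of an eigenvalue $E$ of a region of $Q$, and within $\epsilon$ of an eigenvalue $E'$ of a region of $Q'$.

Let $\lambda_E$ be the point of $I$ nearest to $E$, the smaller one in case of a tie. Then $|\lambda_E-E'|<3\epsilon$. There are at most $CL^{d+1}$ points $\lambda_E$, and they are determined by the particles outside $Q'^*$. We may therefore apply (b) to $Q'$ at each of them. With (10), the probability in $(H_{j+1})$ is at most
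$$q_L/2+CL^{d+1}\exp(-\ell^{d+2})\le q_L.\qquad∎$$

**Localization.** We now show that the conclusion of Proposition 1 implies pure point spectrum in $I$, eigenvector decay at rate $\mu_\infty$, and the bound (4). The arguments follow Refs. [6,16]. Constants may now depend on $L_0$ and $\mu_0$.

We use the generalized eigenfunction expansion [17]. For almost every $\lambda$ with respect to the spectral measures of $M$, the equation $M\psi=\lambda\psi$ has a nonzero, polynomially bounded solution. Such solutions are obtained by differentiating the matrix of spectral measures with respect to its trace weighted by $(1+|x|)^{-d-1}$. These weights are almost surely summable over $\omega$, by (2).

For any solution $\psi$ and any finite union $W$ of cubes,
$$(M_W-\lambda)\chi_W\psi=-\chi_W\Gamma^W\psi,\tag{12}$$
where $\Gamma^W$ is the sum of the bonds of $\omega$ with exactly one end in $W$.

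The numbers $q_L$ decay faster than any power of $L$. By the Borel–Cantelli lemma, almost surely the following holds for all large $j$. Every $L_j$-cube within distance $3L_{j+2}$ of the origin is tame, and no $\lambda\in I$ makes two separated ones bad.

Let $\psi$ be a polynomially bounded solution with $\lambda\in I$ and $\psi_{x_0}\ne0$. Let $Q_j$ be the $L_j$-cube containing $x_0$. If $Q_j$ is good, (12) with $W=Q_j^+$ gives $|\psi_{x_0}|\le e^{-\mu_\infty L_j+o(L_j)}$. So $Q_j$ is bad for all large $j$.

Now take $L_{j+1}\le|x|<L_{j+2}$. Let $W$ be the union of the $L_j$-cubes inside the ball of center $x$ and radius $|x|-L_j^2$. These cubes are separated from $Q_j$, so they are good, and their number is polynomial in $L_j$. Lemma 3 and (12) give
$$|\psi_x|\le e^{L_j-\mu_\infty(|x|-2L_j^2)}\|\Gamma^W\psi\|\le e^{-\mu_\infty|x|+o(|x|)}.$$
Hence every such solution is an eigenvector. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. Every eigenvector is bounded, so it obeys the same decay estimate.

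To prove (4) we may assume $D$ is large. Choose $L=L_j$ with $L_j^2\le D<L_{j+1}^2$. The $L$-cubes $Q\supset X$ and $Q'\supset Y$ are separated. Except with probability $Cq_L$, all $L$-cubes in $Q^*\cup Q'^*$ are tame, and at each $\lambda\in I$ one of $Q,Q'$ is good. By (12), every eigenvector with eigenvalue in $I$ then satisfies
$$\|\chi_X\psi\|\,\|\chi_Y\psi\|\le e^{-cL}\|\chi_{Q^*}\psi\|\,\|\chi_{Q'^*}\psi\|.$$
Sum over an orthonormal eigenbasis. The Cauchy–Schwarz and Bessel inequalities give $\mathcal C_I(X,Y)\le CL^{d+1}e^{-cL}$. On the exceptional event, $\mathcal C_I\le1$. Since $L\ge D^{1/2A}$, (4) follows.

*Proof of Theorem 1.* It remains to verify $(H_0)$. Take $L_0=L_*$ and $\lambda_*=4e\,k_{L_0}\kappa_{L_0}$, with $e$ now Euler's number. For $E\ge\lambda_*$, put $I=\{|\lambda|\ge E\}$ and $\mu_0=1+\log(E/\lambda_*)$. In a tame cube,
$$\|M_U\|_{\mu_0}\le2k_{L_0}\kappa_{L_0}e^{\mu_0}\le|\lambda|/2 ,$$
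so $\mathcal N_{\mu_0}(\omega_U)\le2$ for all $\lambda\in I$. Every tame cube is therefore good, and (9) gives $(H_0)$. The decay rate is $\mu_\infty\ge\frac12+\log(E/\lambda_*)$. Taking $E=\lambda_*$, and then all rational $E>\lambda_*$, proves the theorem. ∎

Theorem 1 confirms, in the liquid itself, the two signatures of localization used in Ref. [3]. Let $R(\lambda+i\varepsilon)$ be a diagonal element of the resolvent. Since its spectral measure is pure point in $I$, we have $\operatorname{Im}R(\lambda+i0)=0$ for almost every $\lambda\in I$. Moreover, on an interval in $I$ whose ends are not eigenvalues,
$$\varepsilon\int(\operatorname{Im}R)^2\,d\lambda\ \longrightarrow\ \frac\pi2\sum_\alpha w_\alpha^2\qquad(\varepsilon\to0),$$
where $w_\alpha$ are the weights of the atoms in that interval. This is the $1/\varepsilon$ divergence of the second moment.

**The zero modes.** Translation invariance has long been expected to obstruct localization at low frequency [18]. To prove Theorem 2 we must first exclude square-summable zero modes on the set $\omega_\infty$ of particles in infinite clusters.

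Consider a finite connected graph with a piece of (1) assigned to each bond. Delete the rows and columns of one particle from its Hessian. The resulting determinant is real analytic on the set of distinct positions, which is connected for $d\ge2$.

Place the particles on a short straight segment. Both pieces satisfy $u'<0<u''$ at small $r$. The Hessian then splits into $d$ scalar Laplacians of a connected graph, each with weights of one sign. So the determinant is not identically zero, and it vanishes only on a Lebesgue null set. Hence, almost surely, each connected component of $\omega_B$ has exactly $d$ zero modes.

We next use a boundary count in the manner of Ref. [19]. Let $B=[0,n)^d$, and let $n_\partial$ count the particles of $B$ within distance 1 of its complement. Let $P_0$ project on the kernel of $M$ in $\ell^2(\omega_\infty;\mathbb C^d)$. By (12), $M(\omega_\infty\cap B)$ maps the restrictions to $B$ of these zero modes into a space of dimension at most $dn_\partial$. Its own kernel has dimension at most $dn_\partial$, because every component of $\omega_\infty\cap B$ reaches the boundary layer. Thus
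$$\operatorname{tr}\chi_BP_0\chi_B\le2dn_\partial.$$
The expectation of the left side is $n^d\,\mathbb E\operatorname{tr}\chi_XP_0\chi_X$, while that of the right side is $O(n^{d-1})$. Therefore $P_0=0$ almost surely.

Let $\varphi_B$ equal a fixed unit vector on $\omega_\infty\cap B$ and zero elsewhere. Then $\mathbb E\|\varphi_B\|^2=\rho_\infty n^d$, with $\rho_\infty>0$ by hypothesis. The vector $M\varphi_B$ is supported within distance 1 of $\partial B$. Because $v\ge0$, the $m$-point correlation functions are at most $z^m$ times the Boltzmann factor of those $m$ points. Also $\|K\|^2e^{-\beta v}$ is bounded. It follows that $\mathbb E\|M\varphi_B\|^2=O(n^{d-1})$.

Let $P_\epsilon$ be the spectral projection of $M$ on $[-\epsilon,\epsilon]\subset I$. Then
$$\langle\varphi_B,P_\epsilon\varphi_B\rangle\ge\|\varphi_B\|^2-\epsilon^{-2}\|M\varphi_B\|^2 .$$
Take expectations, divide by $n^d$ and let $n\to\infty$. Translation invariance gives
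$$\rho_\infty\le\sum_Y\mathbb E\,|\langle\varphi_X,P_\epsilon\varphi_Y\rangle| .\tag{13}$$

Each term tends to zero as $\epsilon\to0$, because $P_0=0$. By the Cauchy–Schwarz inequality, (2) and $\mathcal C_I\le1$, each term is also at most $C[\mathbb E\,\mathcal C_I(X,Y)]^{1/2}$. If these bounds were summable, dominated convergence in (13) would give $\rho_\infty=0$. This proves Theorem 2. ∎

In summary, both tails of the INM spectrum of soft spheres are localized in every equilibrium state, with no approximation on the particle correlations. Let $\lambda_-$ be the supremum of the $E$ for which (4) holds on $(-\infty,E]$, and $\lambda_+$ the infimum of those for which it holds on $[E,\infty)$. For the model of Ref. [3], in any percolating translation-invariant state, these dynamical localization thresholds satisfy
$$-\lambda_*\le\lambda_-\le0\le\lambda_+\le\lambda_*<\infty .$$
Proposition 1 reduces further bounds on $\lambda_\pm$ to an estimate at one finite scale. Our constant $\lambda_*$ is far from optimal and does not test the numerical estimate $\lambda=-152(5)$ of Ref. [3]. We have not proved that $\lambda_-<\lambda_+$, as is expected in three dimensions.
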